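\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf String Driven Cosmology with a Graceful Exit\\ and its Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
String driven cosmology describes the Universe by three power laws (inflation, radiation and matter) which solve different effective equations and are joined by hand. We obtain the three stages as parts of one smooth solution of one action. The gravitational sector is the duality invariant tree level action to all orders in $\alpha'$, specified by a Hamiltonian function $h$. The source is a string fluid, and there is no dilaton potential.

For $h$ with nondegenerate zeros, we prove that such solutions exist {\it if and only if $h$ takes a negative value}. They then fill an open set of Bianchi I initial data. They are geodesically complete, with bounded curvature and bounded coupling. The shear decays, the dilaton freezes, and $\Omega\to1$ follows without assuming General Relativity.

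For a class of functions $h$ which includes the usual quartic model the result is global: {\it every} solution with shear is free of singularities and changes branch exactly once. For the gas of unstable and dual strings this also holds for almost every isotropic solution, and we classify the asymptotic states.

The function $h$ and the interpolating equation of state are inputs of the model. Inhomogeneous perturbations are not treated.
\end{abstract}

\section{Introduction}

Classical strings in an expanding Universe with $d$ spatial dimensions have three asymptotic behaviours, called unstable, dual and stable. The ratio of pressure to energy density is $-1/d$, $1/d$ and $0$ respectively \cite{dvs}. S\'anchez \cite{san} built a minimal cosmology from this sequence,
\begin{equation}\label{stages}
a\propto(-t)^{-2/(d+1)}\quad\longrightarrow\quad a\propto t^{2/(d+1)}\quad\longrightarrow\quad a\propto t^{2/d},
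\end{equation}
and found $\Omega=1$ for the first and the last stage. The first two laws solve the low energy string equations. The third solves the Einstein equations, with the dilaton assumed constant. The transitions are imposed, and both the higher order corrections and the exit from inflation are left open.

The exit requires a change of sign of the velocity of the shifted dilaton. At lowest order in $\alpha'$, local potentials and string fluids do not give a successful exit \cite{nogo}. Regular evolutions have been found with nonlocal potentials \cite{gv93}, with model loop corrections \cite{loops} and with spacelike branes \cite{kpt}.

Hohm and Zwiebach classified the tree level corrections to all orders in $\alpha'$ \cite{hz}, and matter was included in \cite{bbf,qbf}. Regular vacuum solutions were found in \cite{wwyy}. Gasperini and Veneziano explained them by a Hamiltonian criterion \cite{gv23}. In these solutions anisotropies are not damped, and in the isotropic case the coupling grows without bound. Conzinu et al.\ \cite{con} added a nonperturbative dilaton potential and showed, partly numerically, that a range of initial data then reaches an isotropic state with a stabilized dilaton. Fluid sources in the high curvature phase were considered in \cite{cgp}.

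Our purpose is to decide when the whole sequence (\ref{stages}) occurs in this Hamiltonian framework, with no potential and no loop corrections, and how general the exit is. We find a necessary and sufficient condition on the $\alpha'$ corrections (Theorem 1). Under an additional monotonicity condition we prove regularity with no smallness assumption on the matter density or on the shear (Theorem 2). To our knowledge, neither the complete sequence nor a global result of this kind has been obtained in the all order theory with matter.

Section 2 defines the model and derives its stages. Section 3 joins them. Section 4 treats completeness, the energy density and the generality of the exit. Section 5 contains our conclusions and a comparison with other scenarios.

\section{String Driven Model to All Orders in $\alpha'$}

We take $d\ge3$, set $c=16\pi G_D=1$, and use the string frame metric
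\[
\dd s^2=N^2\dd t^2-\sum_{i=1}^d a_i^2(t)\,\dd x_i^2,\qquad a_i=e^{\beta_i}.
\]
The antisymmetric tensor vanishes. The mean scale factor is $a=e^b$, with $b=\frac1d\sum\beta_i$, and $H_i=\dot\beta_i$, $H=\dot b$. The string coupling is $g_s^2=e^\phi$. In place of the shifted dilaton $\bar\phi=\phi-d\,b$ we use
\[
y=e^{-\bar\phi}=a^de^{-\phi},\qquad v=\dot y/y .
\]
The inflationary branch is $v<0$ and the standard branch is $v>0$. The letters $C$ and $c$ denote positive constants from now on, and $f\simeq g$ means $f/g\to1$.

\subsection{The Effective String Equations}

We use the Hamiltonian form \cite{gv23,con} of the action of \cite{hz}, with matter added as in \cite{bbf}:
\begin{equation}\label{action}
I=\int\dd t\left\{2\pi\cdot\dot\beta-\frac{\dot y^2}{Ny}-N\Big[\,y\,h(\pi/y)+E(b)+y\,W(b)\Big]\right\}.
\end{equation}
Here $\pi\in\mathbb R^d$ is a momentum variable, and $E+yW=\rho a^d$ is the comoving energy of the sources. All $\alpha'$ corrections are contained in the function $h(z)$, $z=\pi/y$. We assume that $h$ is smooth on $\mathbb R^d$, even, symmetric under permutations, and that
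\[
h(z)=|z|^2+O(|z|^4).
\]

Put $r=E/y$. Varying (\ref{action}) and setting $N=1$ gives
\begin{gather}
v^2=h(z)+r+W,\label{con}\\
H_i=\tfrac12\,\partial_ih,\qquad \dot\pi_i=-\frac{E_b+yW_b}{2d},\qquad 2\dot v=-r-z\cdot\nabla h,\label{eom}
\end{gather}
where the subscript $b$ denotes a derivative. For $h=|z|^2$ and $W=0$ these are the low energy equations used in \cite{san}. Since $\ddot y/y=\dot v+v^2$, we also have
\begin{equation}\label{ydd}
\ddot y=\tfrac12E+y\left(W+\tfrac12\Delta\right),\qquad \Delta(z)\equiv2h-z\cdot\nabla h=O(|z|^4).
\end{equation}

Write $\pi=p\one+\sigma$, where $\one=(1,\dots,1)$ and $\sigma\cdot\one=0$. Correspondingly, $z=\bar z\one+z_\perp$. By (\ref{eom}) the vector $\sigma$ is constant. We call it the shear; isotropic solutions have $\sigma=0$.

The variables $(z,b,v)$ obey the closed system
\begin{equation}\label{sys}
\dot z=-vz-\frac{rE_b/E+W_b}{2d}\,\one,\qquad \dot b=\frac{\one\cdot\nabla h}{2d},\qquad 2\dot v=-r-z\cdot\nabla h,
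\end{equation}
with $r=v^2-h-W$. This system is smooth on all of $\mathbb R^{d+2}$ and implies $\dot r=(HE_b/E-v)\,r$. The physical phase space is the invariant open set $r>0$, on which $y=E/r$. The words ``open'' and ``almost every'' refer to this set with Lebesgue measure, or to its three dimensional isotropic subset. Time reversal acts as $(z,b,v)\to(-z,b,-v)$.

As in \cite{san}, the density parameter includes the coupling:
\[
\Omega=\frac{e^\phi\rho}{d(d-1)H^2}=\frac{r+W}{d(d-1)H^2}.
\]

\subsection{The String Sources}

The unstable and dual strings form a barotropic fluid with comoving energy $E_0(b)>0$. Its ratio of pressure to density is the smooth function $w(b)=-\frac1d\,\partial_b\ln E_0$. We do not fix the interpolation between the two behaviours. We only require, for some $\delta>0$,
\begin{equation}\label{eos}
\begin{gathered}
|w|\le\frac1d,\qquad b\,w(b)>0\ \ (b\ne0),\qquad w_b(0)>0,\\
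w=\pm\frac1d+O(e^{-\delta|b|})\quad(b\to\pm\infty).
\end{gathered}
\end{equation}
Thus $E_0$ is asymptotically proportional to $a$ for small $a$ and to $1/a$ for large $a$. It has a single maximum, and $E_0\le Ce^{-|b|}$. An example is $E_0\propto(a+a^{-1})^{-1}$, for which $w=\frac1d\tanh b$.

Stable strings alone cannot sustain the third stage with a constant dilaton. At low energy, a fluid without dilaton charge allows a constant dilaton only if it is radiation (see e.g.\ \cite{qbf}). We therefore include two kinds of cold relics: stable strings, of constant mass, and solitons, of mass proportional to $g_s^{-2}$. We set
\begin{equation}\label{src}
E=E_0(b)+\varepsilon S\chi(b),\qquad W=\varepsilon M\chi(b)\,a^{-d},
\end{equation}
so that $yW=\varepsilon M\chi e^{-\phi}$. The constants $S,M>0$ are fixed, and $\varepsilon\ge0$ sets the abundance. The function $\chi$ describes the appearance of the relics. It is smooth, with $0\le\chi\le1$, $\chi=0$ for $b\le0$ and $\chi=1$ for $b\ge1$. Notice that $E$, $W$, $E_b/E$ and $W_b$ are bounded. The attraction of the dilaton by cold matter is the mechanism of \cite{dn}, and gases of strings and solitonic branes were used for this purpose in \cite{bbc}.

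\subsection{The Low Curvature Regime}\label{low}

Choose $\zeta>0$ such that
\begin{equation}\label{zeta}
h\ge\tfrac12|z|^2,\qquad z\cdot\nabla h\ge h\qquad\text{for }|z|\le\zeta .
\end{equation}
By the low curvature region we mean $|z|<\zeta$, $0<v<\zeta/2$. A solution which enters it never leaves. Indeed, while $|z|\le\zeta$, Eq.~(\ref{con}) gives $|z|^2\le2v^2$ and $r+W\le v^2$, so that $-Cv^2\le\dot v\le0$. Hence $v$ decreases, $|z|\le\zeta/\sqrt2$, and $1/v$ grows at most linearly. The solution exists for all later times, and $\int v\,\dd t=\infty$.

We may therefore use $\tau=\ln y\to\infty$ as time, and denote $\dd/\dd\tau$ by a prime. Define
\[
X=\frac p{\dot y},\qquad s=\frac{|\sigma|}{\dot y},\qquad\omega=\frac r{v^2},\qquad\mu=\frac W{v^2},\qquad q=\frac{y\ddot y}{\dot y^2}.
\]
These variables are bounded. In particular $d\,X^2+s^2=|z|^2/v^2\le2$, so $|X|\le\sqrt{2/3}$. Equations (\ref{con})--(\ref{ydd}) become
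\begin{gather}
d\,X^2+s^2+\omega+\mu=1+O(v^2),\qquad q=\tfrac12\omega+\mu+O(v^2),\label{l1}\\
v'=(q-1)v,\qquad s'=-qs,\qquad X'=F-qX,\qquad F\equiv-\frac{E_b+yW_b}{2d\,yv^2},\label{l2}\\
b'=X+O(v^2),\qquad\phi'=d\,b'-1,\qquad(\beta_i-b)'=O(s)+O(v^2).\label{l3}
\end{gather}
The constants in the error terms depend only on $h$.

We also need a condition which guarantees expansion forever. Given $k>0$, call a state {\it outgoing} if
\begin{equation}\label{out}
|z|<\zeta,\qquad0<v<v_k,\qquad b>1,\qquad|z_\perp|<k\bar z .
\end{equation}
Here $v_k\le\zeta/2$ is a small constant depending only on $h$ and $k$. While $b>1$ we have $\dot p\ge0$, so $|z_\perp|/\bar z=|\sigma|/p$ does not increase. Then
\[
H\ge\bar z-C|z|^3\ge\bar z\left[1-2C(\sqrt d+k)v^2\right]\ge\tfrac12\bar z>0
\]
for $v_k$ small. Hence an outgoing state remains outgoing, for any $\varepsilon\ge0$. The same proof applies to the {\it mirror} condition, obtained from (\ref{out}) by $(b,\bar z)\to(-b,-\bar z)$.

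\subsection{The Inflationary and Radiation Dominated Stages}\label{ends}

Let $\varepsilon=0$. We determine the fate of every solution in the low curvature region. For $h=|z|^2$ the asymptotic solutions and the damped motion that leads to them are familiar \cite{tv,gv93}. Here we need them for arbitrary $h$ and for the whole class (\ref{eos}).

By (\ref{eom}) and (\ref{zeta}), $2v'/v\le-(r+h)/v^2=-1$, so $v^2=O(e^{-\tau})$. We have $\mu=0$ and $F=w\omega/2$. Put $L=\ln(yv^2)=\ln(E_0/\omega)$. Then (\ref{l1})--(\ref{l3}) give
\begin{align}
X'&=\tfrac12\omega\,(w-X)+O(e^{-\tau}),\label{X}\\
L'&=2q-1=-d\,X^2-s^2+O(e^{-\tau}),\label{L}\\
(\ln\omega)'&=1-d\,wX-\omega+O(e^{-\tau}).\label{om}
\end{align}
Since $|d\,wX|\le\sqrt{2/3}$, Eq.~(\ref{om}) implies $\liminf\omega\ge1-\sqrt{2/3}>0$. Therefore $s$ decays exponentially, and each $\beta_i-b$ converges. By (\ref{L}), $L$ either tends to $-\infty$ or has a finite limit.

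Suppose $L\to-\infty$. Then $E_0=\omega e^L\to0$, so $b\to+\infty$ or $b\to-\infty$. Hence $w\to\pm1/d$, and (\ref{X}) gives $X\to\pm1/d$. Now $|b|$ grows linearly in $\tau$, so $w\mp1/d$ is exponentially small by (\ref{eos}). By (\ref{X}), so is $X\mp1/d$. Up to integrable errors we thus have $L'=-1/d$ and $b'=\pm1/d$. The first relation gives $\dot y^2\simeq Cy^{1-1/d}$, that is, $y\simeq Ct^{2d/(d+1)}$. The second gives the two possible behaviours
\begin{align}
\text{(R)}&\qquad a_i\simeq A_i\,t^{2/(d+1)},&&\phi\to\text{const},\label{R}\\
\text{(U)}&\qquad a_i\simeq A_i\,t^{-2/(d+1)},&&\phi-2d\ln a\to\text{const}.\label{U}
\end{align}
In both cases $\omega\to1-1/d$. Case (R) is the radiation dominated stage. The time reverse of (U) is the string driven inflation of \cite{san}, including its dilaton law.

Suppose instead that $L$ has a finite limit. Then $\int X^2\dd\tau<\infty$. As $X'$ is bounded, $X\to0$ and $\omega\to1$. So $E_0(b)$ has a positive limit. Since $E_0$ takes each value at most twice, $b$ converges. The limit of $X'$ is then $w(b_\infty)/2$, and it must vanish. This gives a static end,
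\[
\text{(0)}\qquad b\to0,\qquad a_i\to\text{const},\qquad e^\phi\simeq Ct^{-2}.
\]

Case (0) is exceptional. With $x=z/v$ the equations read
\[
x'=\tfrac12w\omega\,\one-qx,\qquad b'=\frac{\one\cdot(\nabla h)(vx)}{2d\,v},\qquad v'=(q-1)v,
\]
where $\omega=1-h(vx)/v^2$ and $q=\frac12\omega+\Delta(vx)/2v^2$. They extend smoothly to $v=0$, and case (0) means convergence to the origin. The eigenvalues there are $-1/2$, taken $d$ times, and the roots of $2\lambda^2+\lambda-w_b(0)=0$. One root is positive and the other negative. By the stable manifold theorem, the data leading to (0) lie in countably many hypersurfaces and have measure zero. The same argument applies within the isotropic subset.

In particular, for $\varepsilon=0$ an outgoing state leads to (R), and a mirror state leads to (U). The second statement also holds for $\varepsilon>0$, because $\chi=0$ for $b<-1$.

\subsection{The Matter Dominated Stage}\label{mat}

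Let $\varepsilon>0$ and take an outgoing state. From then on $\chi=1$, $w>0$ and $X>0$. Split $\omega=\omega_0+\omega_S$. We have
\[
\omega_0=\frac{E_0}{yv^2},\qquad\omega_S=\frac{\varepsilon S}{yv^2},\qquad\mu=\frac{\varepsilon Me^{-\phi}}{yv^2},\qquad F=\tfrac12(w\omega_0+\mu).
\]
By (\ref{l1}), $q\le1+O(v^2)$ and
\begin{equation}\label{qF}
2(q-F)=1-d\,X^2-s^2-w\omega_0+O(v^2).
\end{equation}

We first show that the $\alpha'$ corrections are integrable in $\tau$. From (\ref{l2}) and (\ref{qF}),
\begin{align*}
(\ln v-X)'&=(q-F)-1+qX\\
&\le-\tfrac12-\tfrac d2X^2+X+O(v^2)\le-\frac{d-1}{2d}+O(v^2).
\end{align*}
We take $v_k$ so small that the right side is below $-1/4$. This choice does not depend on $\varepsilon$. Since $X$ is bounded, $v=O(e^{-\tau/4})$.

Next consider
\[
\mathcal M=yv^2(1-X)^2e^{\phi/(d-1)},
\]
which at low energy is proportional to the total comoving energy in the Einstein frame. Using (\ref{l2}), (\ref{l3}) and then (\ref{qF}),
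\begin{align}
(\ln\mathcal M)'&=\frac{2(q-F)}{1-X}-\frac{d\,(1-X)}{d-1}+O(v^2)\nonumber\\
&=-\frac1{1-X}\left[\frac{(d\,X-1)^2}{d-1}+s^2+w\omega_0\right]+O(v^2).\label{M}
\end{align}
So $\mathcal M$ is bounded above and has a limit. On the other hand,
\begin{equation}\label{m}
\begin{gathered}
(\omega_S+\mu)\,\mathcal M=\varepsilon(1-X)^2\,m(\phi),\\
m(\phi)\equiv Se^{\phi/(d-1)}+Me^{-(d-2)\phi/(d-1)}.
\end{gathered}
\end{equation}
The function $m$ is positive, strictly convex, and diverges as $\phi\to\pm\infty$. Since $\omega_S+\mu\le1$, the limit of $\mathcal M$ is positive and $\phi$ is bounded. Hence $yv^2$ stays between two positive constants.

It follows that $b=(\tau+\phi)/d$ grows linearly. Therefore $\omega_0$ and $s^2=|\sigma|^2/(y^2v^2)$ decay exponentially, and each $\beta_i-b$ converges. By (\ref{M}), $(d\,X-1)^2$ is integrable. As $X'$ is bounded, $X\to1/d$, and so $\omega_S+\mu\to1-1/d$.

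Equation (\ref{m}) now shows that $m(\phi)$ converges. Since $m$ takes each value at most twice, $\phi$ converges. Then $yv^2$, $\omega_S$, $\mu$ and $X'$ converge too. The limit of $X'=F-qX$ must be zero, which gives $\omega_S=(d-2)\mu$ in the limit. Finally, $\dot y^2/y=yv^2$ has a positive limit, so $y\simeq Ct^2$ and $v\simeq2/t$. With $a^d=ye^\phi$, we conclude that every outgoing state leads to
\begin{equation}\label{EdS}
\text{(M)}\qquad a_i\simeq A_i\,t^{2/d},\qquad Ht\to\frac2d,\qquad e^\phi\to(d-2)\frac MS .
\end{equation}

\section{Transitions between the Stages}

To pass from inflation to the standard branch, $v$ must vanish. At that instant (\ref{con}) gives $h=-r-W<0$. So $h$ must take a negative value. We now show that this is also sufficient, provided that
\begin{equation}\label{nd}
\nabla h(z)\ne0\quad\text{whenever }h(z)=0,\ z\ne0 .
\end{equation}

By (\ref{nd}), the zeros of $h$ away from the origin form a smooth hypersurface. Its projection $z\mapsto z/|z|$ is critical exactly where $z\cdot\nabla h=0$. By Sard's theorem, almost every ray meets the hypersurface only transversally. The rays which meet $\{h<0\}$ form a nonempty open set, symmetric under $z\to-z$. We can thus choose a unit vector $n$, with $n\cdot\one>0$, such that $h(\lambda n)$ has a first positive zero $\lambda_0$ and a negative slope there.

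Take $\varepsilon=0$ and the datum $(z,b,v)=(\lambda_0n,0,0)$ for the system (\ref{sys}). It lies on the invariant boundary $r=0$ and generates a vacuum bounce of the type found in \cite{gv23}. Explicitly,
\[
z=\lambda n,\qquad\dot\lambda=-v\lambda,\qquad v^2=h(\lambda n),\qquad\dot v(0)>0 .
\]
For $t>0$ we have $\dot\lambda=-\lambda\sqrt{h(\lambda n)}$, so $\lambda\to0$ and $v\to0^+$ as $t\to\infty$. Moreover $-\dd b/\dd\ln\lambda=H/v\to n\cdot\one/d>0$, so $b\to+\infty$. The function $z$ is even in $t$, while $b$ and $v$ are odd.

Choose $k$ larger than the constant ratio $|z_\perp|/\bar z$. For $T$ large, the state at $t=T$ is outgoing, and the time reverse of the state at $t=-T$ is a mirror state. Both conditions are open. By continuous dependence on $[-T,T]$, they hold for all nearby data, and these include an open set with $r>0$. By Section \ref{ends}, the corresponding solutions start in string driven inflation and end in (R).

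Now take any $\varepsilon=0$ solution with these two ends. At both ends $s/|X|\to0$, $v\to0$ and $|b|\to\infty$. So it satisfies the same two open conditions at $t=\pm T$, with $k=1$ and $T$ large. These conditions do not involve $\varepsilon$, and (\ref{sys}) depends smoothly on $\varepsilon$. They therefore persist for nearby data and small $\varepsilon>0$. The past is still string driven inflation, and by Section \ref{mat} the future is (M). As $\varepsilon\to0$ the solution converges to the $\varepsilon=0$ solution on every bounded time interval. It thus follows the radiation law for as many e-folds as desired. We have proved:

\medskip\noindent{\bf Theorem 1.} {\it Let $h$ satisfy (\ref{nd}), and take any sources of the form (\ref{eos}), (\ref{src}). If $h\ge0$ everywhere, no solution changes branch. If $h$ takes a negative value, then:

(a) For $\varepsilon=0$, a nonempty open set of initial data gives solutions defined for all $t$, which tend to string driven inflation as $t\to-\infty$ and to the radiation stage (\ref{R}) as $t\to+\infty$.

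(b) Each of these data has a neighbourhood in which, for all sufficiently small $\varepsilon>0$, every solution runs from string driven inflation to the matter stage (\ref{EdS}). The number of e-folds of the intermediate radiation stage tends to infinity as $\varepsilon\to0$.}

\medskip
If $h$ has a simple first zero along the diagonal, we may take $n=\one/\sqrt d$, and the open set contains isotropic solutions. In the solutions constructed near $r=0$, the exit is preceded and followed by an interval in which the sources are subdominant.

\section{Properties of the Regular String Driven Model}

\subsection{The Solutions are Complete and Can be Weakly Coupled}\label{comp}

Consider a solution defined for all $t$, each of whose ends is, up to time reversal, of type (R), (U), (0) or (M). Then $z$, $v$ and $e^\phi$ have finite limits at both ends and are bounded. By (\ref{eom}) and (\ref{sys}), so are $H_i$, $\dot H_i$, $\dot\phi$ and $\ddot\phi$. The curvature is therefore bounded in the string frame. It is also bounded in the Einstein frame, whose metric is $e^{-2\phi/(d-1)}g_{\mu\nu}$.

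A causal geodesic with conserved momenta $k_i$ has affine parameter
\[
\int\dd t\,\Big(\kappa+\sum_ik_i^2/a_i^2\Big)^{-1/2},\qquad\kappa=0\text{ or }1 .
\]
At each end $a_i\ge c|t|^{-2/(d+1)}$, so the integral diverges. In the Einstein frame the integrand is at least a constant multiple of this one, because the conformal factor is bounded below. The solution is causally geodesically complete in both frames.

Finally, the equations are unchanged when $y$, $\pi$, $E_0$ and $S$ are multiplied by a constant $\Lambda$, with $M$ fixed. The geometry stays the same and $e^\phi$ is divided by $\Lambda$. With a large enough amount of string matter, the coupling is thus as small as desired during the entire evolution. No such rescaling can do this for the isotropic vacuum bounce, whose coupling is unbounded.

\subsection{Energy Density Predictions}

In the low curvature region,
\[
\Omega=\frac{\omega+\mu}{d(d-1)\,b'^2}.
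\]
In cases (U), (R) and (M) we found $\omega+\mu\to1-1/d$ and $b'^2\to1/d^2$. Hence
\begin{equation}
\Omega\to1
\end{equation}
in all three. This holds for every $d\ge3$, for any $\alpha'$ corrections and for any shear. In \cite{san}, the present value $\Omega=1$ was obtained by taking $H_0t_0=2/3$ from General Relativity and assuming a constant dilaton. Here both facts follow asymptotically from (\ref{EdS}). For $d=3$ the final coupling is $g_s^2=M/S$, whatever the initial data in the open set.

Two features of \cite{san} do not extend through the exit. Take an isotropic solution of Theorem 1. It starts with $\bar z$ small and positive, and reaches a value of $\bar z$ at which $h<0$. If that value is positive, $h(\bar z\one)$ has negative slope somewhere on the way, and there $H<0$. If it is negative, $\bar z$ passes through small negative values, and again $H<0$. So the scale factor must contract for a while, as in the vacuum case \cite{gv23}. Also, $\Omega$ diverges where $H=0$. The value $\Omega=1$ characterizes the stages, and fails during the exit.

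\subsection{The Exit is Generic}

Theorem 1 concerns an open set of data. We now study all data, assuming
\begin{equation}\label{mono}
\Delta(z)>0\ \text{ for }z\ne0,\qquad h<0\ \text{ on some sphere }|z|=R .
\end{equation}
The first condition says that $h/|z|^2$ has negative derivative along rays. It implies (\ref{nd}). The simplest example is the quartic model of \cite{wwyy,gv23,con},
\begin{equation}\label{quart}
h=\sum_i\left(z_i^2-\tfrac12\alpha z_i^4\right),\qquad\Delta=\alpha\sum_iz_i^4,\qquad\alpha>0 .
\end{equation}
The sign of $\alpha$ is that of the first $\alpha'$ correction of the bosonic and heterotic strings \cite{gv23}.

From (\ref{mono}) we have $h\le|z|^2$ and $h\le C-c|z|^2$. Since $E$ and $W$ are bounded, (\ref{con}) gives
\begin{equation}\label{bd}
|z|^2+v^2\le C\left(1+\frac1y\right),\qquad|\pi|^2\le C(y^2+y).
\end{equation}
So a solution continues, with bounded curvature, as long as $y$ stays away from zero. By (\ref{ydd}), $y$ is strictly convex. There is at most one branch change, and it goes from $v<0$ to $v>0$. If it occurs, $y$ has a positive minimum, and the solution exists for all $t$ with bounded curvature.

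\paragraph{Solutions with shear.} If $\sigma\ne0$, then $|\pi|\ge|\sigma|$ and (\ref{bd}) bound $y$ away from zero. The solution therefore exists for all $t$. Suppose that $v$ never vanishes. Then $y$ is monotonic and has a finite positive limit at one end. Near that end $z$ is bounded and $|z|\ge|\sigma|/y\ge c$. Hence $\ddot y\ge y\Delta/2\ge c$, which contradicts the boundedness of $y$ there. Every solution with shear changes branch.

\paragraph{Isotropic solutions.} Let $\varepsilon=0$ and $\sigma=0$, and suppose that $v$ never vanishes. By time reversal we may assume $u\equiv-v>0$.

We first show that $u$ is bounded below for $t\ge0$. For $|z|\ge\zeta$ we have $r+\Delta\ge c_1>0$. This follows from (\ref{mono}) on compact sets, and from $r\ge-h$ at large $|z|$. Put $u_0=\frac12\min(\zeta,\sqrt{c_1})$ and suppose $u\le u_0$. The value $|z|=\zeta$ is then excluded by (\ref{con}) and (\ref{zeta}). If $|z|>\zeta$, Eq.~(\ref{ydd}) gives
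\[
\dot u=u^2-\tfrac12(r+\Delta)\le-c_1/4 .
\]
This situation persists, and $y$ decreases at most exponentially. So $u$ reaches zero in a finite time, contrary to our assumption. Thus $|z|<\zeta$, and there $\dot u>0$ by (\ref{eom}). We conclude that $u\ge\min(u(0),u_0)$.

Consequently $y$ decreases to zero, in finite or infinite time, and $t\le C(1+|\ln y|)$. Whenever $y\le1$ and $|b|\ge|\ln y|$, we have $r\le Ce^{-|b|}/y\le C$. At such times $z$ and $\dot b$ are bounded, by (\ref{con}). It follows that along the forward orbit
\begin{equation}\label{blog}
|b|\le\ell\,(1+|\ln y|)
\end{equation}
for some integer $\ell$.

We now use the flux argument by which collisions are shown to be improbable in celestial mechanics \cite{saari}. The isotropic system is Hamiltonian, with canonical pairs $(b,2d\,p)$ and $(y,-2v)$, and it moves on the surface of zero energy. The sections $\Sigma_\eta=\{y=\eta,\ v<0\}$ are transverse to the flow, and an orbit crosses each of them at most once. The maps between them preserve the area $\dd b\,\dd p$.

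Let $B_{j\ell}\subset\Sigma_{1/j}$ be the set of points whose forward orbits have $v<0$, $y\to0$ and obey (\ref{blog}). By (\ref{bd}) and (\ref{blog}), its image in $\Sigma_\eta$ lies in a rectangle of area at most
\[
C\ell\,(1+|\ln\eta|)\sqrt\eta ,
\]
which tends to zero with $\eta$. So $B_{j\ell}$ has zero area. Every orbit under consideration meets one of these countably many sets. The isotropic solutions without an exit therefore have measure zero.

\paragraph{Asymptotic states.} Let $\varepsilon=0$, and take any solution with $v(0)=0$. By convexity $y\to\infty$ as $t\to\infty$. The string inequality $|w|\le1/d$ and Eq.~(\ref{ydd}) give
\[
|\dot p|=\tfrac12|w|E_0\le\ddot y/d .
\]
Integrating from $t=0$,
\[
|z|\le\frac{|\pi(0)|}y+\frac v{\sqrt d}.
\]
On the other hand, $h\le|z|^2$ and (\ref{con}) give $v\le|z|+\sqrt r$, with $r\le C/y$. Together these inequalities force $v\to0$ and $z\to0$. The solution enters the low curvature region, and Section \ref{ends} applies. The past follows by time reversal. With Section \ref{comp}, we have proved:

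\medskip\noindent{\bf Theorem 2.} {\it Let $h$ satisfy (\ref{mono}).

(a) For every $\varepsilon\ge0$, every solution with nonzero shear exists for all $t$, has bounded string frame curvature, and changes branch exactly once, from $v<0$ to $v>0$.

(b) For $\varepsilon=0$, the same holds for almost every isotropic solution.

(c) For $\varepsilon=0$, every solution which changes branch has bounded coupling and is causally geodesically complete in both frames. Up to time reversal, each of its ends is of type (R), (U) or (0). For almost every solution, and also for almost every isotropic one, only (R) and (U) occur, so that $\Omega\to1$ as $t\to\pm\infty$.}

\medskip
One cannot expect almost every solution to follow the order (\ref{stages}), since the time reverse of a solution is again a solution. If $E_0$ is even, the duality $a_i\to1/a_i$ exchanges (R) and (U). Almost every solution then ends in a radiation dominated Universe in one of the two dual descriptions.

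\subsection{The Evolution of the Equation of State is Needed}

Theorem 2 is not a property of the $\alpha'$ corrections alone. Take the quartic model (\ref{quart}) with $W=0$ and with strings which stay unstable, $w\equiv-1/d$. Then
\[
\dot{\bar z}=-v\bar z-\frac{v^2-h}{2d}\le\frac d2\,\bar z^2+\frac h{2d}.
\]
We have $h\le|z|^2-\alpha|z|^4/2d$ and $|z|^2\ge d\,\bar z^2$. For $\alpha\bar z^2\ge1$ these give $h\le d\,(\bar z^2-\frac12\alpha\bar z^4)$, and so
\[
\dot{\bar z}\le\frac{d+1}2\,\bar z^2-\frac\alpha4\,\bar z^4 .
\]
Every solution with $\bar z<-\sqrt{2(d+1)/\alpha}$ therefore breaks down after a finite time, with or without shear. By duality the same happens for pure radiation, with the opposite sign of $\bar z$. These open sets of singular solutions disappear under (\ref{eos}), because the passage from unstable to dual behaviour keeps the comoving energy bounded.

\section{Remarks and Conclusions}

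\subsection{The Model}

Within the action (\ref{action}) and under (\ref{nd}), a regular string driven cosmology exists exactly when $h$ becomes negative somewhere. The three stages, the isotropy of the final state, the freezing of the dilaton and the limit $\Omega=1$ then follow from one set of equations, for an open set of initial data. Under (\ref{mono}), the exit is the general behaviour, and any nonzero shear guarantees it.

The results have definite limits. Only the first terms of $h$ are known from string theory. Whether the exact function is single valued and becomes negative is open, and the exit takes place at string scale curvature, where truncations depend on field redefinitions. The coupling of matter in (\ref{action}) and the functions $w$ and $\chi$ are assumed. Our theorems hold for every admissible choice of these functions, but we have not derived them from string dynamics. The solitons are an addition to the sources of \cite{san}.

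The homogeneous action does not determine the gradient terms. We therefore make no claim about inhomogeneous stability or about the graviton spectrum. The dilaton has no mass in vacuum, and local tests of gravity and the present acceleration are outside the model.

\subsection{Comparison with Other String Cosmologies}

A smooth passage from $w=-1/d$ to $w=1/d$ was exhibited in \cite{gv93}, as a particular self-dual solution supported by a nonlocal potential. Here there is no potential, and the passage is stable under changes of the initial data, including the shear. An evolving equation of state was also used with the all order equations in \cite{bbf}, to describe a succession of phases that begins with string frame de Sitter expansion.

The closest works are \cite{gv23,con}. The vacuum bounce and its criterion are due to \cite{gv23}, and we used that bounce as the starting point of Section 3. Theorem 1 shows that string sources remove its two defects, the growing coupling and the persistent anisotropy, for every nondegenerate $h$ which allows an exit. In \cite{con} these defects are removed by a chosen dilaton potential, for a range of initial data. Theorem 2 adds a statement about the whole phase space: regularity holds for every solution with shear, however dense the matter is at the exit.

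\end{document}
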